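\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The best constant in the finite Hilbert inequality
is governed by the Airy function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

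\begin{abstract}
The norm of the $n\times n$ skew-symmetric matrix with entries $1/(j-k)$
increases to $\pi$. The difference was known to lie between constant
multiples of $1/n$ and $(\log n)/n$, and Montgomery and Preissmann
conjectured that it is asymptotic to $c(\log n)/n$. We prove this with
$c=2/\pi$, show that the corresponding form of Hilbert's inequality holds
for every $n$, and find three further terms. The first of them has the
order $(\log n)^{1/3}/n$ and contains a zero of the Airy function.
The expansion is a special case of a formula for the first eigenvalues of
Toeplitz matrices whose symbol jumps at its infimum.
\end{abstract}

\section{Main results}

Let $H_n$ be the $n\times n$ matrix with zero diagonal and with the entries
$1/(j-k)$ elsewhere. For instance,
\[
H_4=\left(\begin{array}{rrrr}
0&-1&-1/2&-1/3\\
1&0&-1&-1/2\\
1/2&1&0&-1\\
1/3&1/2&1&0
\end{array}\right).
\]
The spectral norm $\|H_n\|$ is the best constant in Hilbert's inequality
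for $n$ terms,
\[
\Bigl|\sum_{j\ne k}\frac{u_j\overline{v_k}}{j-k}\Bigr|
\le\|H_n\|\,\|u\|_2\|v\|_2,\qquad u,v\in\bC^n .
\]
It increases to Schur's constant $\pi$. Montgomery and Preissmann
conjectured that $\pi-\|H_n\|\sim c(\log n)/n$ for some $c>0$; see
\cite{PL}. Our main result confirms this. Throughout the paper,
$-a_1>-a_2>\cdots$ are the zeros of the Airy function $\Ai$, so that
\cite[\S9.9]{DLMF}
\begin{equation}\label{eq:airy}
a_1\approx2.33811,\quad a_2\approx4.08795,\quad
a_3\approx5.52056,\quad a_4\approx6.78671 .
\end{equation}

\begin{thm}\label{thm:hilbert}
For every $n\ge1$,
\begin{equation}\label{eq:all_n}
\|H_n\|<\pi-\frac{2\log n}{\pi n}.
\end{equation}
The factor $2/\pi$ is best possible. More precisely, as $n\to\infty$,
\begin{equation}\label{eq:four_terms}
\pi-\|H_n\|=\frac{2}{\pi n}\Bigl(\log n+a_1(\pi^2\log n)^{1/3}
-\log\log n+2\log(2\pi)-2+o(1)\Bigr).
\end{equation}
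\end{thm}

For a bounded real function $g$ on $(0,2\pi)$ with Fourier coefficients
$\hat g_k$, let $\la_{n,1}\le\dots\le\la_{n,n}$ be the eigenvalues of
$T_n(g)=(\hat g_{j-k})_{j,k=1}^n$. The sawtooth $g(x)=x$ gives
$T_n(g)=\pi I+iH_n$. Since the spectrum of $iH_n$ is symmetric about zero,
\begin{equation}\label{eq:sawtooth}
\la_{n,1}=\pi-\|H_n\|\qquad\text{if } g(x)=x.
\end{equation}

We will work with every bounded measurable $g$ that has a positive lower
bound on each interval $[\de,2\pi)$, $\de>0$, and satisfies
\begin{equation}\label{eq:class}
g(x)=x^\al\Bigl(1+o\Bigl(\frac1{\log(1/x)}\Bigr)\Bigr)\quad(x\to0+),
\qquad g(x)\to J\quad(x\to2\pi-)
\end{equation}
with some $\al>0$ and $J>0$. We call such a function a
\emph{sawtooth symbol}. It need not be smooth or monotone. Put
\begin{gather*}
\Lambda(x)=\frac1\pi\log\frac{J}{x^\al},\qquad
I_\al=\int_0^1\log\frac{1-(1-v^2)^\al}{\al v^2}\,\frac{dv}{v^2},\\
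\eta_\al=\frac1\pi\bigl(I_\al+2\al\log2-\log\al-2\bigr).
\end{gather*}

\begin{thm}\label{thm:general}
Let $g$ be a sawtooth symbol and put $\ph_{n,j}=\la_{n,j}^{1/\al}$.

\medskip
{\rm(a)} For each fixed $j$, as $n\to\infty$,
\begin{equation}\label{eq:main}
\ph_{n,j}=\frac2n\Bigl(\Lambda(\ph_{n,j})
+a_j\Lambda(\ph_{n,j})^{1/3}+\eta_\al+o(1)\Bigr).
\end{equation}

{\rm(b)} For each fixed $j$, as $n\to\infty$,
\begin{equation}\label{eq:explicit}
\ph_{n,j}=\frac{2}{\pi n}\Bigl(\al\log n+a_j(\pi^2\al\log n)^{1/3}
-\al\log\log n+C_{\al,J}+o(1)\Bigr),
\end{equation}
where $C_{\al,J}=\log(J/\al)+\al\log(2\pi/\al)-2+I_\al$.

\medskip
{\rm(c)} If $\al=1$, then no functions $f_0,f_1,f_2\colon(0,1)\to\bR$,
continuous or not, satisfy
\begin{equation}\label{eq:regular}
\la_{n,j}=f_0(u)+\frac{f_1(u)\log(n+1)+f_2(u)}{n+1}
+O\Bigl(\frac1{n+1}\Bigr),\qquad u=\frac{j}{n+1},
\end{equation}
uniformly in $1\le j\le n$.
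\end{thm}

Thus the first eigenvalues all have the same leading term, and the index
$j$ enters only through the Airy zero. The second term in
\eqref{eq:four_terms} exceeds the first as long as
$\log n<\pi a_1^{3/2}$, that is, up to $n\approx75\,000$. This makes the
value $c=2/\pi$ hard to recognize in numerical data.

\section{Prehistory}

The bound $\|H_n\|\le\pi$ is due to Schur \cite{Schur}. For the Hankel
version of the Hilbert matrix, de Bruijn and Wilf \cite{dBW} showed in 1962
that the distance from the norm to $\pi$ is asymptotic to
$\pi^5/(2\log^2n)$. For $H_n$, the best estimates known to us are
\[
\frac an<\pi-\|H_n\|<\frac{b\log n}{n}\qquad(n\ge2)
\]
with positive constants $a$ and $b$. They are recorded by Preissmann and
L\'ev\^eque \cite{PL}, along with the conjecture and numerical evidence
for it.

The classical results on extreme eigenvalues, by Kac, Murdock, and
Szeg\H{o} \cite{KMS}, Widom \cite{Widom}, and Parter \cite{Parter}, concern
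minima with the same order $\al$ on both sides and give the rate
$n^{-\al}$. Wszo{\l}a \cite{Wszola} recently approximated all eigenvalues
for the symbol $(2\sin(x/2))^\al$, $0<\al<2$, whose minimum is again
symmetric. Symbols with jumps were studied by means of Fisher--Hartwig
asymptotics. Lee, Dai, and Bettelheim \cite{LDB} obtained corrections of
the orders $(\log n)/n$ and $1/n$ for a single jump, which suggests the
form \eqref{eq:regular}, and Deift, Its, and Krasovsky \cite{DIK} treated
eigenvalues in the bulk of the spectrum. The determinant asymptotics used
in \cite{DIK} require separated singularities with bounded parameters. For
$\la=\la_{n,1}$ both requirements fail: the zero of $g-\la$ merges with the
jump, and the quotient of the one-sided limits at the jump is unbounded.

A related phenomenon appears in the paper \cite{BBGM} by Barrera, B\"ottcher,
Grudsky, and Maximenko on the symbol $(2\sin(x/2))^4$. They take an exact
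equation for the eigenvalues and rescale it at the minimum with $j$ fixed.
In the limit they find the zeros of a transcendental function, and since
these are not equally spaced, no regular expansion of high order can cover
the first eigenvalues. Theorem~\ref{thm:general}(c) is modeled on this
result, and \eqref{eq:main} on the form of their main equation. We have no exact equation for the sawtooth
itself. Instead we enclose $g-\la$ between two symbols that do have one,
closely enough to retain the constant term.

The other ingredients are classical as well. The polynomials of
Section~\ref{sec:weight} are the Romanovski, or pseudo-Jacobi, polynomials;
see \cite{Askey}, and \cite{BO} for their relation to the unit circle.
Rational modifications of a weight go back to Christoffel and Uvarov
\cite{Uvarov}, their use for approximating general weights to Bernstein and
Szeg\H{o}, and the comparison of zeros through comparison of weights to
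Markov; see \cite{Szego}. Section~\ref{sec:all_n} is in the spirit of the
proofs of Hilbert's inequality by one-sided approximation \cite{Vaaler} and
of Logan's work on functions with a spectral gap \cite{Logan}.

Section~\ref{sec:all_n} proves \eqref{eq:all_n} and can be read on its own.
In Section~\ref{sec:weight} we study the model weight, and in
Section~\ref{sec:rational} we derive and solve the exact equation for its
rational modifications. Section~\ref{sec:enclosure} constructs the
enclosing symbols and yields \eqref{eq:main}. The proofs of both theorems
are completed in Section~\ref{sec:end}.

\section{An inequality for every dimension}\label{sec:all_n}

Adding a function without frequencies in $(-n,n)$ to the symbol does not
change $T_n(g)$. We use this freedom to raise the infimum of the sawtooth.

\begin{prop}\label{prop:all_n}
Inequality \eqref{eq:all_n} holds for every $n\ge1$.
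\end{prop}

\begin{proof}
Since $\|H_1\|=0$ and $\|H_2\|=1$, we may assume $n\ge3$. Then
$K=1+\frac2\pi\log n$ satisfies $K^2\le n$. Define $b>0$ by $b^3+b/2=K$ and
put
\[
\ga=\frac{b^3}4,\qquad c=4\arctan\frac\ga n,\qquad
\ell=\frac bn\Bigl(1+\frac{\ga^2}{n^2}\Bigr)^{-2/3},\qquad
\mu=c+\frac\ell2 .
\]
We have $\mu\le K/n<0.6$ and
\begin{equation}\label{eq:mu}
\mu\ge\frac Kn\Bigl(1-\frac{\ga^2}{n^2}\Bigr)
\ge\frac1n\Bigl(K-\frac{K^3}{16n^2}\Bigr)>\frac{2\log n}{\pi n}.
\end{equation}
Moreover,
\begin{equation}\label{eq:small}
\ga\ell\le\frac{b^4}{4n}\le\frac{K^2}{8n}\le\frac18,\qquad
\ell e^{2\pi\ga}\le be^{\pi/2-\pi b/4}\le\frac4\pi e^{\pi/2-1}<3.
\end{equation}

Consider
\[
q(x)=n^2-\ga^2-2\ga n\cot\frac x2,\qquad
E(x)=\exp\int_c^x\bigl(\ga+i\sqrt{q(\xi)}\,\bigr)\,d\xi .
\]
For $\Im x>0$ we have $\Im q(x)>0$, and we take the principal root. On the
real axis we take boundary values. The root is an analytic function of
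$z=e^{ix}$ in the unit disk. It equals $n+i\ga$ at $z=0$ and is
$O(|z-1|^{-1/2})$. Hence $\ga+i\sqrt q-in$ vanishes at $z=0$, and its
primitive with respect to $x$ is an analytic function of $z$ that is
continuous on the closed disk. Therefore $\hat E_k=0$ for $k<n$, and
$T_n(\Re E)=0$. By \eqref{eq:sawtooth} and \eqref{eq:mu}, it suffices to
prove that $x+\ell\Re E(x)\ge\mu$ on $(0,2\pi)$. With $x=c+\ell v$, this
reads
\begin{equation}\label{eq:goal}
v+\Re E(x)\ge\tfrac12 .
\end{equation}
The function $q$ increases on $(0,2\pi)$ and is concave on $(0,\pi]$. Also
$q(c)=0$, $q'(c)=\ell^{-3}$, and $c+\frac74\ell\le\frac72\mu<\pi$. Thus
$q(x)\le v/\ell^2$ for $v\le7/4$.

If $v\le0$, then $\sqrt q=i\sqrt{|q|}$ on $(x,c)$. So $E(x)$ is real and at
least $\exp(\frac23|v|^{3/2}-\frac18|v|)$, which gives
\[
v+E(x)\ge1-\tfrac98|v|+\tfrac23|v|^{3/2}
\ge1-\tfrac13\bigl(\tfrac98\bigr)^3>\tfrac12 .
\]
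If $0\le v\le7/4$, then $E(x)=e^{\ga\ell v+i\Theta}$ with
$0\le\Theta\le\frac23v^{3/2}<\pi/2$, and
\[
v+\Re E(x)\ge v+\cos\Theta\ge v+1-\tfrac29v^3\ge1.
\]
If $v\ge7/4$, then $v+\Re E(x)\ge v-e^{\ga\ell v}$. The right-hand side is
concave. It exceeds $1/2$ at $v=7/4$ because $e^{7/32}<5/4$, and at
$x=2\pi$ because $2\pi-\mu>\ell e^{2\pi\ga}$ by \eqref{eq:small}. This
proves \eqref{eq:goal}.
\end{proof}

\section{An exactly solvable weight}\label{sec:weight}

We pass from $x\in(0,2\pi)$ to $y=\cot(x/2)\in\bR$ and write $\si=1+y^2$.
Since $e^{ix}=(y+i)/(y-i)$, the formula
$f(y)=(y-i)^{n-1}\sum_{k=0}^{n-1}u_ke^{ikx}$ identifies the vectors
$u\in\bC^n$ with the polynomials $f$ of degree less than $n$, and
\begin{equation}\label{eq:form}
\langle T_n(g)u,u\rangle=\frac1\pi\int_\bR g(x)\,|f(y)|^2\si^{-n}\,dy .
\end{equation}

We will use Gauss quadrature in the following form
\cite[\S\S3.3, 3.4]{Szego}. Let $w$ be a positive weight on $\bR$ with
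finite absolute moments up to the order $2N-1$, and let $P$ be a real
polynomial of degree $N$ that is orthogonal to all polynomials of lower
degree. Then $P$ has real simple zeros $t_1>\dots>t_N$, and there are
$w_k>0$ such that
\begin{equation}\label{eq:gauss}
\int_\bR(t_*-t)|f(t)|^2w(t)\,dt=\sum_{k=1}^Nw_k(t_*-t_k)|f(t_k)|^2
\end{equation}
for $t_*\in\bR$ and $\deg f<N$. The usual proofs need no higher moments.

For $n\ge2$ and $\ga>0$, our model weight is
\[
W(y)=\si^{-n-1/2}e^{\ga x},\qquad\text{so that}\qquad
\si W'=-\bigl((2n+1)y+2\ga\bigr)W .
\]
The operator
\[
\mathcal Lf=\frac{(\si Wf')'}W+n^2f
=\si f''+\bigl((1-2n)y-2\ga\bigr)f'+n^2f
\]
sends $y^k$ to $(n-k)^2y^k-2\ga ky^{k-1}+k(k-1)y^{k-2}$. Hence it is
invertible on the polynomials of degree less than $n$, and it annihilates a
unique monic polynomial $p=y^n+2\ga ny^{n-1}+\cdots$ of degree $n$. Put
\[
r=\frac{\si p'}n-yp=-2\ga y^n+\cdots .
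\]
Integration by parts gives $\int p\,(\mathcal Lf)W=0$ for $\deg f\le n-1$,
and $\int\si p'fW=-\int p\,(\si fW)'$ for $\deg f\le n-2$. In both cases
the boundary terms are $O(1/|y|)$. Consequently,
\begin{equation}\label{eq:orth}
\int pfW\,dy=0\quad(\deg f\le n-1),\qquad
\int rfW\,dy=0\quad(\deg f\le n-2).
\end{equation}
Let $y_1>\dots>y_n$ be the zeros of $p$. Then
\begin{equation}\label{eq:m}
m(y):=\frac{r(y)}{p(y)}=-2\ga+\frac1n\sum_{k=1}^n\frac{1+y_k^2}{y-y_k}.
\end{equation}
For nonreal $z$ we also define
\[
\mathcal Cf(z)=\int_\bR\frac{f(y)W(y)}{z-y}\,dy,\qquad
m^*(z)=\frac{\mathcal Cr(z)}{\mathcal Cp(z)} .
\]

\begin{lem}\label{lem:riccati}
In the upper half-plane, $\mathcal Cp$ has no zeros and
$\Im m<0<\Im m^*$. Both $m$ and $m^*$ solve the equation
\begin{equation}\label{eq:riccati}
\si m'=2\ga y-n-1+(y+2\ga)m-nm^2 .
\end{equation}
\end{lem}

\begin{proof}
The sign of $\Im m$ follows from \eqref{eq:m}. The same formula shows that
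$r+2\ga p$ has degree $n-1$ and a positive leading coefficient. By
\eqref{eq:orth}, the number $\omega=\int ry^{n-1}W$ is therefore a positive
multiple of $\int(r+2\ga p)^2W$.

Let $\Im z>0$, and suppose that $f=\mu p+\nu r$ with $(\mu,\nu)\ne(0,0)$
satisfies $\mathcal Cf(z)=0$. Write $\bar f=\bar\mu p+\bar\nu r$. Then
\eqref{eq:orth} gives
\[
\int\frac{|f(y)|^2}{z-y}\,W\,dy
=\int f(y)\,\frac{\bar f(y)-\bar f(z)}{z-y}\,W\,dy
=-(\bar\mu-2\ga\bar\nu)\,\nu\omega .
\]
The left-hand side has negative imaginary part, so $\Im(\bar\mu\nu)>0$.
This excludes $\nu=0$, whence $\mathcal Cp(z)\ne0$. The choice $\nu=1$,
$\mu=-m^*(z)$ yields $\Im m^*(z)>0$.

The definition of $r$ and the equation $\mathcal Lp=0$ imply
\[
\si p'=nyp+nr,\qquad
\si r'=(2\ga y-n-1)p+\bigl((n+1)y+2\ga\bigr)r,
\]
which gives \eqref{eq:riccati} for $m$. The vector $X=(pW,rW)^\top$
satisfies $\si X'=\mathcal A(y)X$, where $\mathcal A$ is affine in $y$ and
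differs from the matrix of the last system by a scalar matrix. We have
$\int X=0$ by \eqref{eq:orth}, and hence $\int(z+y)X'\,dy=0$. So
$Y=(\mathcal Cp,\mathcal Cr)^\top$ satisfies
\[
\si(z)Y'(z)=\int\frac{\si(z)X'(y)}{z-y}\,dy
=\int\frac{\mathcal A(y)X(y)}{z-y}\,dy=\mathcal A(z)Y(z).
\]
The scalar part cancels in the quotient of the two components, and we get
\eqref{eq:riccati} for $m^*$.
\end{proof}

From now on $n\to\infty$, and $\ga=\ga_n$ stays between two positive
multiples of $\log n$. We put
\begin{equation}\label{eq:scale}
\eps=\frac1{2\ga},\qquad t=\frac y{\eps n},\qquad t_k=\frac{y_k}{\eps n}.
\end{equation}

\begin{lem}\label{lem:zeros}
For each fixed $j$ we have $t_j=1-a_j\eps^{2/3}+o(\eps)$.
\end{lem}

\begin{proof}
Regard $u=p\sqrt W$ as a function of $x$. Since $\si\,d/dy=-2\,d/dx$, the
equation $\mathcal Lp=0$ becomes
\[
u''+Qu=0,\qquad 4Q=\bigl(n+\tfrac12\bigr)^2-\ga^2-(2n+1)\ga y+\frac\si4 .
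\]
The function $v=u/\sqrt{\sin(x/2)}=e^{\ga x/2}\sin^n(x/2)\,p(\cot(x/2))$ is
smooth at $x=0$, has $v(0)=1$, and satisfies
\[
4\Bigl(v'\sin\frac x2\Bigr)'
=\bigl((2n+1)\ga y+\ga^2-n(n+1)\bigr)\,v\sin\frac x2 .
\]
The bracket on the right is positive up to a point
$x_0=\frac2{\eps n}(1+O(1/n))$. Integrating from $0$, we see that $v$ and
$v'$ are positive on $(0,x_0)$. Hence so are $u$ and $u'$.

Now put $\Xi=\log(1/\eps)$ and $x=\frac2{\eps n}(1+\eps^{2/3}\xi)$ with
$|\xi|\le\Xi$. In this range
\[
t=\frac1{1+\eps^{2/3}\xi}+O(\eps^2),\qquad
\frac{4Q}{n^2}=1-t+O(\eps^2).
\]
Therefore
\[
\frac{d^2u}{d\xi^2}+(\xi+e(\xi))u=0,\qquad
|e(\xi)|\le\de:=C\,\Xi^2\eps^{2/3}.
\]
For large $n$, the point $\xi=-\Xi$ lies to the left of $x_0$. So $u$ has
no zeros before this point, and $u>0$, $u'>0$ at it. By Sturm's comparison
theorem, the $j$th zero $\xi_j$ of $u$ lies between the $j$th zeros in
$(-\Xi,\infty)$ of nontrivial solutions of
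\[
w_\pm''+(\xi\pm\de)w_\pm=0,\qquad w_+'(-\Xi)=0,\quad w_-(-\Xi)=0 .
\]
We may take $w_\pm=\Ai(-\xi\mp\de)+c_\pm\Bi(-\xi\mp\de)$. The behavior of
$\Ai$ and $\Bi$ at $+\infty$ gives $c_\pm=O(\exp(-\Xi^{3/2}))=O(\eps)$. The
function $w_\pm$ has no zeros in $(-\Xi,\mp\de]$, because
$\xi\pm\de\le0$ there. As the zeros of $\Ai$ are simple, the $j$th zero of
$w_\pm$ is $a_j\mp\de+O(\eps)$. Thus $\xi_j=a_j+O(\de)$, and
$t_j=1-a_j\eps^{2/3}+O(\Xi^2\eps^{4/3})$.
\end{proof}

In what follows we regard $p,r,W,m,m^*$ and the Cauchy integrals as
functions of $t$. Square roots are principal.

\begin{lem}\label{lem:limit}
We have $m(t)\to-\sqrt{t-1}$ locally uniformly in
$\bC\setminus(-\infty,1]$, and $m^*(t)\to\sqrt{t-1}$ locally uniformly in
$\bC\setminus\bR$.
\end{lem}

\begin{proof}
In the variable $t$, equation \eqref{eq:riccati} and the equation for
$k=1/m$ are
\begin{align}
\Bigl(\eps t^2+\frac1{\eps n^2}\Bigr)m'
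&=t-1-\frac1n+\Bigl(\eps t+\frac1{\eps n}\Bigr)m-m^2,\label{eq:ric_m}\\
\Bigl(\eps t^2+\frac1{\eps n^2}\Bigr)k'
&=1-\Bigl(\eps t+\frac1{\eps n}\Bigr)k-\Bigl(t-1-\frac1n\Bigr)k^2 .
\label{eq:ric_k}
\end{align}
By Lemma~\ref{lem:riccati} and Montel's theorem, the functions $m$ form a
normal family in the upper half-plane. No subsequence tends to $\infty$,
for then \eqref{eq:ric_k} would give $0=1$. By \eqref{eq:ric_m}, every
limit is a square root of $t-1$, and the sign of the imaginary part
determines which one. The same argument applies to $m^*$. The lower
half-plane is covered by conjugation.

It remains to treat $m$ near $(1,\infty)$. By \eqref{eq:m},
\begin{equation}\label{eq:mprime}
m'(t)=-\sum_k\frac{c_k}{(t-t_k)^2},\qquad
\Im m(i)=-\sum_k\frac{c_k}{|i-t_k|^2},\qquad c_k>0 .
\end{equation}
Since $t_1\to1$, we get $|m'|\le C|\Im m(i)|$ for large $n$ on each compact
subset of $\bC\setminus(-\infty,1]$. Vitali's theorem completes the proof.
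\end{proof}

\section{An exact equation for rational modifications of the weight}
\label{sec:rational}

For a positive function $h$ on $\bR$, put
\[
\eta(h)=\frac1\pi\int_0^\infty
\log\frac{h\bigl(1/(1-v^2)\bigr)}{h(1)}\,\frac{dv}{v^2}.
\]
All our functions $h$ will be continuous, smooth near $1$, and of power
behavior at $\pm\infty$, so that the integral converges absolutely. We note
the elementary integrals
\begin{equation}\label{eq:integrals}
\int_1^\infty\frac{\log(v^2-1)}{v^2}\,dv
=-\int_0^1\frac{\log(1-v^2)}{v^2}\,dv=2\log2,\qquad
\int_1^\infty\frac{\log v^2}{v^2}\,dv=2.
\end{equation}
A rational function $h$ will be called \emph{admissible of order
$M\in\mathbb Z$} if it is finite and positive on $\bR$ and $s^{-2M}h(s)$
has a finite positive limit at infinity. In that case
$R(t)=t^{2M}h(1/t)$ is admissible of order $M$, too.

\begin{prop}\label{prop:shift}
Let $h$ be admissible of order $M$, let $R(t)=t^{2M}h(1/t)$, and let
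$\kappa=\kappa_n\to1$ be real. For large $n$, the weight $R(\kappa t)W(t)$
has an orthogonal polynomial $P$ of degree $n-M$. For each fixed $j$, its
$j$th largest zero is
\[
\tilde t_j=1-a_j\eps^{2/3}-\eta(h)\,\eps+o(\eps).
\]
\end{prop}

\begin{proof}
\emph{The exact equation.} Write $R=A/B$ with real polynomials without real
zeros, and let $2D=\deg A+\deg B$. Then $D=\deg A-M=\deg B+M$. We look for
a monic polynomial $U_n$ of degree $D$ and a polynomial $V_n$ of degree
less than $D$ such that
\begin{equation}\label{eq:conditions}
\begin{aligned}
U_n+V_nm&=0\quad\text{at the zeros of }A(\kappa t),\\
U_n+V_nm^*&=0\quad\text{at the zeros of }B(\kappa t),
\end{aligned}
\end{equation}
counting multiplicities. These are $2D$ linear equations in $2D$ unknowns,
and their coefficients converge by Lemma~\ref{lem:limit}.

The map $(U,V)\mapsto F(w)=U(1+w^2)+wV(1+w^2)$ is a bijection from such
pairs onto the monic polynomials of degree $2D$. The limit system says
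precisely that
\[
F(w)=\prod_{A(\zeta)=0}\bigl(w+\sqrt{\zeta-1}\bigr)
\prod_{B(\zeta)=0}\bigl(w-\sqrt{\zeta-1}\bigr).
\]
So it has a unique solution $(U,V)$. Hence \eqref{eq:conditions} is
uniquely solvable for large $n$, and $(U_n,V_n)\to(U,V)$. By uniqueness and
conjugation symmetry, $U_n$ and $V_n$ are real.

The polynomial $F$ has no real zeros. In particular, $U(1)=F(0)\ne0$, and
\begin{equation}\label{eq:VU}
\frac{V(1)}{U(1)}=\frac{F'(0)}{F(0)}
=\sum_{A(\zeta)=0}\frac1{\sqrt{\zeta-1}}
-\sum_{B(\zeta)=0}\frac1{\sqrt{\zeta-1}}=\eta(h).
\end{equation}
To see the last equality, use
\[
\frac1{\sqrt{\zeta-1}}
=\frac1\pi\int_0^\infty\log\frac{\zeta-(1-v^2)}{\zeta-1}\,\frac{dv}{v^2}.
\]
It turns the difference of the sums into
$\frac1\pi\int_0^\infty\log(R(1-v^2)/R(1))\,v^{-2}dv$, and by
\eqref{eq:integrals} the factor $t^{2M}$ in $R$ contributes nothing.

By \eqref{eq:conditions},
\[
P=\frac{U_np+V_nr}{A(\kappa t)}
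\]
is a polynomial. Its degree is $n+D-\deg A=n-M$. Let $\deg f<n-M$. The
polynomial parts of $U_nf/B(\kappa t)$ and $V_nf/B(\kappa t)$ have degrees
at most $n-1$ and $n-2$, respectively. Partial fractions and
\eqref{eq:orth} therefore give
\[
\int PfR(\kappa t)W\,dt
=-\sum_{B(\kappa\zeta)=0}\ \Res_{z=\zeta}
\frac{f(z)\,(U_n\,\mathcal Cp+V_n\,\mathcal Cr)(z)}{B(\kappa z)},
\]
which vanishes by \eqref{eq:conditions}. The weight is
$O(|t|^{2M-2n-1})$, so it has the moments required for \eqref{eq:gauss}
with $N=n-M$. The zeros of $P$ are thus simple, and they are the real
solutions of
\begin{equation}\label{eq:exact}
U_n(t)p(t)+V_n(t)r(t)=0 .
\end{equation}

\emph{Solutions near the points $t_l$.} Put $K=2|\eta(h)|+2$. Let $l\le j$
and $t=t_l+\eps\tau$ with $|\tau|\le K$. By Lemma~\ref{lem:zeros}, these
$j$ windows are disjoint for large $n$ and shrink to the point $1$. The
function $k=p/r$ vanishes at $\tau=0$, and \eqref{eq:ric_k} gives
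$dk/d\tau=1+o(1)(1+k^2)$. So $k$ stays finite and tends to $\tau$ in
$C^1[-K,K]$. By \eqref{eq:VU}, $k+V_n/U_n\to\tau+\eta(h)$ in the same
sense. Hence each window contains exactly one solution of
\eqref{eq:exact}, and this solution is $t_l-\eta(h)\eps+o(\eps)$.

\emph{There are no other solutions in $[t_j-K\eps,\infty)$.} Outside the
windows we have $p\ne0$ on this half-line, and \eqref{eq:exact} reads
$U_n+V_nm=0$. Fix $0<\de\le K^{-2}$ so small that $U_n\ne0$ and
$|V_n/U_n|\le K/2$ on $[1-\de,1+\de]$ for large $n$. The function $m$
decreases between its poles, and
\[
m(t_l\pm K\eps)\to\pm1/K,\qquad m(1+\de)\to-\sqrt\de .
\]
Thus $|V_nm/U_n|\le\frac12+o(1)$ on the part of $[t_j-K\eps,1+\de]$ outside
the windows, and there is no solution there.

Next, there are $C$ and $T_0>2$ such that $|V_n/U_n|\le C/t$ for
$t\ge T_0$ and large $n$. By \eqref{eq:mprime}, $|m'|$ decreases on
$(t_1,\infty)$. For $t\ge T\ge T_0$ we get
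\[
\frac{|m(t)|}t\le\frac{|m(T)|}T+|m'(T)|
\longrightarrow\frac{\sqrt{T-1}}T+\frac1{2\sqrt{T-1}} .
\]
So for a sufficiently large fixed $T$ there is no solution in
$[T,\infty)$. Finally, on $[1+\de,T]$ the function $U_n+V_nm$ converges
uniformly to $F(-\sqrt{t-1})$, which has no zeros there.

It follows that $\tilde t_j=t_j-\eta(h)\eps+o(\eps)$, and
Lemma~\ref{lem:zeros} gives the assertion.
\end{proof}

\section{The main equation for the first eigenvalues}\label{sec:enclosure}

Let $g$ be a sawtooth symbol. Near the jump, the quotient of $g-\la$ and
the model symbol will have the profile
\[
h_0(s)=\frac{s^\al-1}{s-1}\quad(s\ge0),\qquad
h_0(s)=\frac1{1-s}\quad(s\le0).
\]
This function is continuous and positive, and $h_0(1)=\al$. By
\eqref{eq:integrals},
\begin{align}
\pi\eta(h_0)
&=\int_0^1\log\frac{(1-v^2)^{1-\al}\bigl(1-(1-v^2)^\al\bigr)}{\al v^2}\,
\frac{dv}{v^2}
+\int_1^\infty\log\frac{v^2-1}{\al v^2}\,\frac{dv}{v^2}\notag\\
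&=I_\al+2(\al-1)\log2+2\log2-2-\log\al=\pi\eta_\al .\label{eq:eta0}
\end{align}
Fix an integer $M_+\ge\al/2$ and put $M_-=-1$. Each statement below is to
be read once with the upper and once with the lower signs.

\begin{lem}\label{lem:approx}
For every $\rho>0$ there is an admissible function $h_\pm$ of order $M_\pm$
such that $|\eta(h_\pm)-\eta_\al|\le\rho$ and
\begin{align}
\pm\bigl((s-1)h_\pm(s)-(s^\al-1)\bigr)&\ge0&&(s\ge0),\label{eq:right}\\
\pm\log\bigl((1-s)h_\pm(s)\bigr)&\ge-\rho&&(s\le0).\label{eq:left}
\end{align}
\end{lem}

\begin{proof}
As $|s|\to\infty$, the function $f=(1+s^2)^{-M_\pm}h_0$ tends to $0$ for
the upper sign and to $\infty$ for the lower sign. Accordingly, put
$f_1=\max(f,\tau)$ or $f_1=\min(f,1/\tau)$. For small $\tau>0$ we have
$f_1=f$ on $[-2,2]$ and, by dominated convergence,
$|\eta(f_1)-\eta(f)|\le\rho/2$. The function $f_1$ is positive and
continuous on the circle $\bR\cup\{\infty\}$, and it is smooth near $1$ and
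$-1$. We can therefore write
\[
f_1(s)=c_0+\frac{c_1s}{s^2+1}+\frac{s^2-1}{s^2+1}\,q(s)
\]
with real constants $c_0,c_1$ and a function $q$ that is continuous on
this circle. By the Weierstrass theorem, for every $\tau'>0$ there is a
real rational function $q_1$ with $0\le\pm(q_1-q)\le\tau'$ on $\bR$.
Replacing $q$ by $q_1$, we obtain a rational function $f_2$ such that
\[
\pm(s-1)(f_2-f)\ge0\quad(s\ge0),\qquad
|f_2-f_1|\le\tau'\,\frac{|s^2-1|}{s^2+1}\quad(s\in\bR).
\]
For $s=1/(1-v^2)$ the last fraction is $O(\min(v^2,1))$. Hence, if $\tau'$
is small, then $f_2>0$, $|\log(f_2/f_1)|\le\rho$, and
$|\eta(f_2)-\eta(f_1)|\le\rho/2$. Since $\pm(f_1-f)\ge0$ and $\eta$ turns
products into sums, \eqref{eq:eta0} shows that
$h_\pm=(1+s^2)^{M_\pm}f_2$ has all the required properties.
\end{proof}

Fix $\rho>0$ and the functions $h_\pm$. Given a sequence
$\ph=\ph_n\sim2\al(\log n)/(\pi n)$, define $\ga$, $\eps$, and a new
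variable $s$ by
\begin{equation}\label{eq:gamma}
e^{2\pi\ga}=e^{\pm2\rho}\frac J{\ph^\al},\qquad
\eps=\frac1{2\ga},\qquad s=\frac2\ph\tan\frac x2 .
\end{equation}
Then $\ga\sim\al(\log n)/(2\pi)$. The enclosing symbols are
\[
G_\pm(x)=e^{\ga x}\cos\frac x2\;(s-1\pm\rho\eps)\,h_\pm(s),\qquad x\ne\pi .
\]

\begin{lem}\label{lem:enclosure}
For all large $n$ we have $G_-\le\ph^{-\al}g-1\le G_+$ on
$(0,2\pi)\setminus\{\pi\}$.
\end{lem}

\begin{proof}
We first consider $|s|\ge K$, where $K\ge4$ will be fixed in a moment. The
positive constants $c,C$ below do not depend on $K$, $x$, or $n$, provided
$n$ is large. Put $z=\frac2\ph\sin\frac x2=s\cos\frac x2$. Since
$z^{-2}=s^{-2}+\ph^2/4$, we have $K/2\le z\le|s|$. Hence
\begin{equation}\label{eq:Gbounds}
G_+\ge c\,e^{\ga x}z^{1+\al},\qquad G_-\le C\,e^{\ga x}z^{-1}.
\end{equation}
The function $d\mapsto\ga d-\al\log(d/\ph)$ is convex, and its values at
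$d=\ph$ and $d=2\pi$ are bounded by \eqref{eq:gamma}. Therefore
\begin{equation}\label{eq:convex}
e^{\ga d}\le C(d/\ph)^\al\qquad(\ph\le d\le2\pi).
\end{equation}
We claim that
\begin{equation}\label{eq:expbounds}
c\,z^{-\al}(x/\ph)^\al\le e^{\ga x}\le C(x/\ph)^\al .
\end{equation}
Note that $z\le\min(x,2\pi-x)/\ph\le\pi z/2$. The upper bound in
\eqref{eq:expbounds} is \eqref{eq:convex}. The lower bound follows from
$e^{\ga x}\ge1$ if $x<\pi$, and from \eqref{eq:gamma} and
\eqref{eq:convex} with $d=2\pi-x$ if $x>\pi$. Now \eqref{eq:Gbounds} and
\eqref{eq:expbounds} give
\[
G_+\ge cK(x/\ph)^\al,\qquad G_-\le CK^{-1}(x/\ph)^\al .
\]
On the other hand, $cx^\al\le g(x)\le Cx^\al$ on $(0,2\pi)$, and
$x/\ph\ge K/2$. This proves the assertion for $|s|\ge K$ if $K$ is large
enough. We fix such a $K$.

If $0<s\le K$, then $x=\ph s(1+O(\ph^2))$. By \eqref{eq:class}, uniformly
in $s$,
\[
\ph^{-\al}g-1=s^\al-1+o(\eps),\qquad
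G_\pm=(s-1)h_\pm(s)\pm\rho\eps h_\pm(s)+o(\eps).
\]
The assertion follows from \eqref{eq:right} and
$\min_{[0,K]}h_\pm>0$.

If $-K\le s<0$, then $x=2\pi-O(\ph)$. Uniformly in $s$,
\[
e^{-2\pi\ga}(\ph^{-\al}g-1)\to e^{\mp2\rho},\qquad
e^{-2\pi\ga}G_\pm\to(1-s)h_\pm(s),
\]
and the assertion follows from \eqref{eq:left}.
\end{proof}

\begin{prop}\label{prop:main}
For each fixed $j$ we have $\ph_{n,j}\sim2\al(\log n)/(\pi n)$, and
\eqref{eq:main} holds.
\end{prop}

\begin{proof}
The function
\[
\Phi_n(x)=\frac{nx}2-\Lambda(x)-a_j\Lambda(x)^{1/3}-\eta_\al
\]
is continuous and strictly increasing on $(0,J^{1/\al})$. For fixed
$\theta>0$,
\[
\Phi_n\Bigl(\frac{\theta\log n}n\Bigr)
=\Bigl(\frac\theta2-\frac\al\pi+o(1)\Bigr)\log n .
\]
Let $\rho>0$. For large $n$, the equation $\Phi_n(\ph)=\pm3\rho$ thus has a
unique solution $\ph=\ph_\pm$, and $\ph_\pm\sim2\al(\log n)/(\pi n)$. As
$\rho$ is arbitrary, it suffices to show that $\ph_-<\ph_{n,j}<\ph_+$ for
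large $n$.

We use \eqref{eq:gamma} with $\ph=\ph_\pm$ and the variable $t$ from
\eqref{eq:scale}. Then $1/s=\kappa t$ with $\kappa=\eps n\ph/2\to1$. Put
\[
R(t)=t^{2M_\pm}h_\pm(1/t),\qquad t_*=\frac1{\kappa(1\mp\rho\eps)} .
\]
Since $\cos(x/2)=y\si^{-1/2}$, there is a constant $C_n>0$ such that
\begin{equation}\label{eq:identity}
G_\pm(x)\,\si^{-n}=C_n\,(t_*-t)\,t^{-2M_\pm}R(\kappa t)\,W(t).
\end{equation}
Let $\tilde t_1>\tilde t_2>\cdots$ be the zeros from
Proposition~\ref{prop:shift} with $h=h_\pm$. That proposition and the
equality $2\ga=\Lambda(\ph)\pm2\rho/\pi$ give
\begin{align*}
\frac1\eps\Bigl(\frac1{t_*}-\frac1{\tilde t_j}\Bigr)
&=\frac{n\ph}2\mp\rho-2\ga-a_j(2\ga)^{1/3}-\eta(h_\pm)+o(1)\\
&=\pm\Bigl(2-\frac2\pi\Bigr)\rho+\eta_\al-\eta(h_\pm)+o(1).
\end{align*}
Because $|\eta_\al-\eta(h_\pm)|\le\rho$, we conclude that
$\pm(\tilde t_j-t_*)>0$ for large $n$.

Take the upper sign. Consider the polynomials $f=t^{M_+}f_1$, where
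$\deg f_1<n-M_+$ and $f_1(\tilde t_l)=0$ for all $l>j$. They form a space
of dimension $j$. By \eqref{eq:identity} and \eqref{eq:gauss}, the integral
$\int G_+|f|^2\si^{-n}dy$ converges and is negative for every nonzero $f$
in this space. By Lemma~\ref{lem:enclosure} and \eqref{eq:form}, the form
of $T_n(g)-\ph_+^\al I$ is negative definite there. The min-max principle
gives $\la_{n,j}<\ph_+^\al$.

Take the lower sign. The polynomials $f$ of degree less than $n$ with
$f(\tilde t_l)=0$ for all $l<j$ form a space of dimension $n-j+1$. We apply
\eqref{eq:gauss} with $N=n+1$ to the polynomial $tf$. Together with
\eqref{eq:identity}, this shows that $\int G_-|f|^2\si^{-n}dy>0$ for every
nonzero $f$ in the space. So the form of $T_n(g)-\ph_-^\al I$ is positive
definite there, and $\la_{n,j}>\ph_-^\al$.
\end{proof}

\section{The four term expansion and the absence of a regular one}
\label{sec:end}

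\noindent
{\bf Proof of Theorem~\ref{thm:general}.}
Part (a) is Proposition~\ref{prop:main}. For part (b), one step of
iteration is enough. The first approximation
$\ph_{n,j}\sim2\al(\log n)/(\pi n)$ gives
\[
\pi\Lambda(\ph_{n,j})=\al\log n-\al\log\log n+\log J
+\al\log\frac\pi{2\al}+o(1),
\]
and hence $\pi\Lambda(\ph_{n,j})^{1/3}=(\pi^2\al\log n)^{1/3}+o(1)$.
Inserting both expressions into \eqref{eq:main}, we obtain
\eqref{eq:explicit}.

For part (c), assume that \eqref{eq:regular} holds. Let $N\to\infty$ and
take $n=jN-1$ with $j=1,2,3,4$, so that $u=1/N$ in all four cases. Then the
vector $(jN\la_{jN-1,j})_{j=1}^4$ stays at a bounded distance from the
space $\mathcal V\subset\bR^4$ spanned by $(1)_j$, $(j)_j$, and
$(\log j)_j$. But by part (b),
\[
jN\la_{jN-1,j}=\frac2\pi\Bigl(\log N-\log\log N
+a_j(\pi^2\log N)^{1/3}\Bigr)+O(1).
\]
It follows that $(a_j)_{j=1}^4\in\mathcal V$. Taking second differences, we
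arrive at
\[
\frac{a_1-2a_2+a_3}{\log(3/4)}=\frac{a_2-2a_3+a_4}{\log(8/9)} .
\]
This is false, since by \eqref{eq:airy} the two sides are $1.10\ldots$ and
$1.41\ldots$. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:hilbert}.}
Inequality \eqref{eq:all_n} is Proposition~\ref{prop:all_n}. The function
$g(x)=x$ is a sawtooth symbol with $\al=1$ and $J=2\pi$. Since $I_1=0$, we
have $C_{1,2\pi}=2\log(2\pi)-2$. So \eqref{eq:four_terms} follows from
\eqref{eq:sawtooth} and \eqref{eq:explicit} with $j=1$. \hfill$\square$

\begin{rem}
The leading term needs less than \eqref{eq:class}. Suppose that
$g(x)\sim x^\al$ as $x\to0+$ and that $g$ lies between two positive
constants on each interval $[\de,2\pi)$. For every $\tau\in(0,1)$ we have
$(1-\tau)g_-\le g\le(1+\tau)g_+$ with sawtooth symbols $g_\pm$ that equal
$x^\al$ near $0$ and are constant elsewhere. Hence, for each fixed $j$,
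\[
\la_{n,j}\sim\Bigl(\frac{2\al\log n}{\pi n}\Bigr)^\al .
\]
\end{rem}

Our enclosure uses the jump in an essential way. It does not cover a
continuous symbol that vanishes to different orders on the two sides of its
minimum. For such symbols we expect the following.

\begin{conj}
Let $g$ be continuous and positive on $(0,2\pi)$, with $g(x)=x^\al$ near
$0$ and $g(x)=J(2\pi-x)^\beta$ near $2\pi$, where $0<\beta<\al$. Then, for
each fixed $j$,
\[
\la_{n,j}^{1/\al}=\frac2{\pi n}\Bigl((\al-\beta)\log n
+a_j\bigl(\pi^2(\al-\beta)\log n\bigr)^{1/3}+O(\log\log n)\Bigr).
\]
\end{conj}

\end{document}
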